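# Logarithmic and Riesz Equilibrium for Point Sources on the Sphere — a Proof by Smearing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brauchart, Dragnev, Saff, and Womersley solved the minimal energy problem on $\mathbb S^d$ in the field of finitely many small point charges, for the logarithmic kernel when $d=2$ and the Riesz kernel $1/r^{d-2}$ when $d\ge3$. The extremal measure is uniform outside certain spherical caps about the charges, and the minimal energy points avoid these caps. We give a short proof of both statements, in all dimensions at once. Each charge is smeared over its cap, and Newton's shell theorem in $\mathbb R^d$ compares the potentials before and after. The continuous problem then reduces to the field-free one, and the same comparison confines the discrete points. It also shows that the caps remain free of charge when they overlap.

## 1 Introduction

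Fix $d\ge2$. We write $\mathcal M$ for the set of Borel probability measures on the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$, and $\sigma=\sigma_d\in\mathcal M$ for the uniform one. The kernel is $k(x,y):=K(|x-y|)$, where
$$
K(r):=\log(1/r)\quad(d=2),\qquad K(r):=r^{2-d}\quad(d\ge3),\qquad K(0):=\infty .
$$
A finite positive measure $\nu$ on $\mathbb S^d$ has *potential* and *energy*
$$
U^\nu(x):=\int k(x,y)\,d\nu(y),\qquad \mathcal I(\nu):=\int U^\nu\,d\nu .
$$
Potentials are lower semi-continuous, and Tonelli's theorem applies because $k$ is bounded below. By symmetry, $U^\sigma$ is a finite constant $W$.

The open cap $\{x\in\mathbb S^d:|x-a|<r\}$ is denoted by $B(a,r)$. Once a north pole is chosen, points are written as $x=(\sqrt{1-u^2}\,\bar x,u)$ with $\bar x\in\mathbb S^{d-1}$. If $\omega_d$ is the area of $\mathbb S^d$, then
$$
d\sigma(x)=\frac{\omega_{d-1}}{\omega_d}(1-u^2)^{d/2-1}\,du\,d\sigma_{d-1}(\bar x).\tag{1}
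$$
We set $\kappa:=\frac1d\,\omega_{d-1}/\omega_d$, so that $\kappa=1/4$ for $d=2$.

Charges $q_1,\dots,q_m>0$ at distinct points $a_1,\dots,a_m\in\mathbb S^d$, with sum $q$, generate the *external field*
$$
Q(x):=\sum_{i=1}^m q_i\,k(x,a_i).
$$

**Definition.** An *extremal measure* $\mu_Q$ is a minimizer over $\mathcal M$ of
$$
I_Q(\nu):=\mathcal I(\nu)+2\int Q\,d\nu ,
$$
and $S_Q$ is its support. An *optimal $N$-point configuration*, $N\ge2$, is a minimizer over $x_1,\dots,x_N\in\mathbb S^d$ of
$$
\sum_{i\ne j}\big[k(x_i,x_j)+Q(x_i)+Q(x_j)\big].\tag{2}
$$

Our proofs of Theorems 1 and 2 quote only two classical facts, neither of which involves an external field. For (a) see [10, Chapter II] and [3, Section 4.6]. Part (b) is Newton's shell theorem in $\mathbb R^d$ [12, Theorem 9.7].

**Proposition 1.**

(a) *The measure $\sigma$ is the unique minimizer of $\mathcal I$ over $\mathcal M$.*

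(b) *For $\alpha,\beta\ge0$ and $\bar x\in\mathbb S^{d-1}$,*
$$
\int K(|\alpha\bar x-\beta\bar y|)\,d\sigma_{d-1}(\bar y)=K(\max\{\alpha,\beta\}).
$$

The field of one charge was studied in [8, 9, 4]. For several charges, the main results are Theorem 1, Corollary 1, and Theorem 4 of Brauchart, Dragnev, Saff, and Womersley [6]; they are Theorems 1 and 2 below. The proofs in [6] build signed equilibria from the balayage formulas of [4], estimate their potentials inside the caps, and apply Frostman's characterization. The discrete statement is then obtained from [5, Corollary 13], which rests on a maximum principle for Riesz potentials. Overlapping caps on $\mathbb S^2$ were later treated in [7, 11].

The closest antecedent of our argument is the mean value property of caps on $\mathbb S^2$, which is the case $d=2$ of Lemma 1. Criado del Rey and Kuijlaars [7, Section 2] derive it from an explicit evaluation of the potential of a cap due to Beltrán [1]. Together with Frostman's characterization, it already gives a quick verification of the extremal measure for $d=2$. The idea of smearing point charges goes back to Onsager [14], and it is used for energy bounds on spheres in [2]. Our treatment of optimal points follows the pattern of Lieb's separation argument and of the exclusion rule in [13].

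The simplification offered here is that a single inequality does all the work, and that it follows from Proposition 1(b) for every $d\ge2$ without evaluating the potential inside a cap. We need no balayage, signed equilibria, special functions, or differentiation. Frostman's theorem enters only in the supplementary Section 5.

Section 2 contains the whole argument, apart from the choice of the radii. These are found in Section 3 for $d=2$ and in Section 4 for $d\ge3$. Section 5 deals with overlapping caps.

## 2 Charged Caps, Smearing, and a Minimum Principle

We first compare a uniformly charged cap with a point charge at its center.

**Lemma 1.** *Let $0<r<2$ and $D=B(a,r)$. There is a constant $b_r$ such that*
$$
U^{\sigma|_D}(x)\le\kappa r^d\,k(x,a)+b_r,\qquad x\in\mathbb S^d,\tag{3}
$$
*with equality if and only if $x\notin D$. Moreover, $\sigma(D)\le\kappa r^d$, with equality if and only if $d=2$.*

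*Proof.* Take $a$ as north pole, and write $x=(\sqrt{1-u^2}\,\bar x,u)$ and $y=(\sqrt{1-v^2}\,\bar y,v)$. Then $D=\{y:v>t\}$, where $r^2=2-2t$. Put
$$
\alpha:=\sqrt{(1-u)(1+v)},\qquad\beta:=\sqrt{(1+u)(1-v)} .
$$
Since $\alpha^2+\beta^2=2-2uv$, we have the following form of the stereographic distance formula:
$$
|x-y|^2=2-2uv-2\alpha\beta\langle\bar x,\bar y\rangle=|\alpha\bar x-\beta\bar y|^2 .
$$
Averaging over $\bar y$ by Proposition 1(b) gives
$$
U^{\sigma|_D}(x)=\int_D K(\max\{\alpha,\beta\})\,d\sigma(y)\le\int_D K(\alpha)\,d\sigma(y).\tag{4}
$$
The left side is finite, $K$ is strictly decreasing, and $\alpha^2-\beta^2=2(v-u)$. Hence equality holds exactly when $u\le t$, that is, when $x\notin D$.

Now $\alpha=\theta\,|x-a|$ with $\theta:=\sqrt{(1+v)/2}$. Thus $K(\alpha)=\theta^{2-d}k(x,a)$ if $d\ge3$, and $K(\alpha)=k(x,a)+\log(1/\theta)$ if $d=2$. By (1), in both cases the coefficient of $k(x,a)$ on the right of (4) is
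$$
\int_D\theta^{2-d}\,d\sigma=\frac{\omega_{d-1}}{\omega_d}\int_t^1(2-2v)^{d/2-1}\,dv=\kappa r^d .
$$
This proves (3), with $b_r=0$ for $d\ge3$ and $b_r=\int_D\log(1/\theta)\,d\sigma$ for $d=2$. The last assertion follows because $\theta<1$ on $D\setminus\{a\}$. $\square$

We want to replace each charge by a cap of density $C$, chosen so that the caps and the free unit charge together have mass $C$. By Lemma 1, the conditions to impose are
$$
C\kappa\epsilon_i^d=q_i\quad(1\le i\le m),\qquad 1+C\sum_{i=1}^m\sigma(B_i)=C,\qquad\text{where }B_i:=B(a_i,\epsilon_i).\tag{5}
$$
For the rest of this section, let $C>0$ and $\boldsymbol\epsilon=(\epsilon_1,\dots,\epsilon_m)\in(0,2)^m$ solve (5). Put
$$
\rho:=C\sum_{i=1}^m\sigma|_{B_i},\qquad\Sigma_{\boldsymbol\epsilon}:=\mathbb S^d\setminus\bigcup_{i=1}^mB_i .
$$
The measure $\rho$ has mass $C-1$ and bounded potential, and $\sigma(\Sigma_{\boldsymbol\epsilon})\ge1/C>0$. Multiplying (3) by $C$ and summing over the caps, we obtain a constant $c$ such that
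$$
Q=U^\rho+g+c,\qquad\text{with } g=0\text{ on }\Sigma_{\boldsymbol\epsilon}\text{ and }g>0\text{ elsewhere}.\tag{6}
$$

**Proposition 2.** *If the caps $B_i$ are pairwise disjoint, then $C\sigma|_{\Sigma_{\boldsymbol\epsilon}}$ is the unique extremal measure, and its support is $\Sigma_{\boldsymbol\epsilon}$.*

*Proof.* By (6), every $\nu\in\mathcal M$ satisfies
$$
I_Q(\nu)=\mathcal I(\nu+\rho)+2\int g\,d\nu+\big(2c-\mathcal I(\rho)\big).\tag{7}
$$
Since the caps are disjoint, $\mu:=C\sigma-\rho=C\sigma|_{\Sigma_{\boldsymbol\epsilon}}$ belongs to $\mathcal M$. As $\nu+\rho$ has mass $C$, Proposition 1(a) shows that the first term in (7) is minimal precisely for $\nu=\mu$. The second term is non-negative and vanishes for $\nu=\mu$. So $\mu$ is the unique minimizer.

Because $\sigma(\Sigma_{\boldsymbol\epsilon})>0$, no two caps are complementary, so the closures of any two share at most one point. Hence all but finitely many points of each sphere $\partial B_i$ are limits of interior points of $\Sigma_{\boldsymbol\epsilon}$. As $\partial B_i$ has no isolated points, $\Sigma_{\boldsymbol\epsilon}$ is the closure of its interior, and so it is the support of $\mu$. $\square$

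For the discrete problem we use Lemma 1 again, now as a mean value inequality.

**Lemma 2.** *Let $E\subset\mathbb S^d$ be compact with $\sigma(E)>0$. If $\lambda$ is a positive measure of mass $C$ and $\lambda\ge C\sigma$ on $\mathbb S^d\setminus E$, then $U^\lambda$ attains its minimum over $\mathbb S^d$ at a point of $E$.*

*Proof.* The function $w:=U^\lambda-CW$ is lower semi-continuous and $\int w\,d\sigma=0$. It therefore attains a finite minimum $M\le0$ at some point $a$. Suppose that $a\notin E$, and let $D:=B(a,r)$ with $r:=\operatorname{dist}(a,E)\in(0,2)$.

The signed measure $\tau:=\lambda-C\sigma$ has mass zero and potential $w$. It is non-negative on $D$, while (3) is an equality off $D$. We may thus integrate (3) against $\tau$; all the integrals are finite since $U^\lambda(a)<\infty$. This yields
$$
\int_Dw\,d\sigma=\int U^{\sigma|_D}\,d\tau\le\kappa r^dM\le\sigma(D)\,M .
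$$
Since $w\ge M$, it follows that $w=M$ almost everywhere on $D$. The closed set $\{w\le M\}$ therefore contains $\overline D$, which meets $E$. $\square$

**Proposition 3.** *For every $\nu\in\mathcal M$, all points where $U^\nu+Q$ attains its minimum lie in $\Sigma_{\boldsymbol\epsilon}$. Every optimal $N$-point configuration is contained in $\Sigma_{\boldsymbol\epsilon}$.*

*Proof.* By (6), $U^\nu+Q=U^{\nu+\rho}+g+c$. By Lemma 2, $U^{\nu+\rho}$ is minimal at some $z\in\Sigma_{\boldsymbol\epsilon}$. If $x\notin\Sigma_{\boldsymbol\epsilon}$, then $g(x)>0=g(z)$, so $U^\nu+Q$ is larger at $x$ than at $z$.

Let $x_1,\dots,x_N$ be optimal, so that every term of (2) is finite, and fix $i$. The part of (2) that depends on $x_i$ is
$$
2(N-1)\big(U^\nu(x_i)+Q(x_i)\big),\qquad\nu:=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}\in\mathcal M .
$$
Thus $x_i$ minimizes $U^\nu+Q$, and so $x_i\in\Sigma_{\boldsymbol\epsilon}$. $\square$

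## 3 The Logarithmic Kernel on $\mathbb S^2$

For $d=2$ the system (5) has an explicit solution.

**Theorem 1** ([6, Theorem 1 and Corollary 1]). *Let $d=2$ and $\epsilon_i:=2\sqrt{q_i/(1+q)}$. Suppose that the open caps $B(a_i,\epsilon_i)$ are pairwise disjoint. Then the unique extremal measure is $\mu_Q=(1+q)\,\sigma|_{\Sigma_{\boldsymbol\epsilon}}$, and $S_Q=\Sigma_{\boldsymbol\epsilon}$. For each $N\ge2$, all optimal $N$-point configurations lie in $S_Q$.*

*Proof.* By Lemma 1, $\sigma(B_i)=\kappa\epsilon_i^2=q_i/(1+q)$. So (5) holds with $C=1+q$, and Propositions 2 and 3 apply. $\square$

**Remark 1.** In [6, Theorem 2], each $q_i\delta_{a_i}$ is replaced by a measure $\phi_i$ of mass $q_i$ on $B_i$ that is invariant under rotations about $a_i$. The averaging in (4) gives
$$
U^{\phi_i}(x)=\int K\big(\max\{|x-a_i|,\beta/\theta\}\big)\,d\phi_i(y)+\text{const},
$$
and likewise for $C\sigma|_{B_i}$. The integrand is non-decreasing in $v$ and constant for $v\ge u$. Suppose that
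$$
\phi_i(B(a_i,r))\ge C\sigma(B(a_i,r)),\qquad 0<r\le\epsilon_i,
$$
as is the case for densities that decrease away from $a_i$. Then $\sum_iU^{\phi_i}=U^\rho+g+c$ with $g\ge0$ and $g=0$ on $\Sigma_{\boldsymbol\epsilon}$, and (7) gives the same extremal measure.

Some such extra condition is needed. If $\phi_i$ is concentrated close enough to $\partial B_i$, then $g<0$ near $a_i$. Moving a little mass there lowers the second term of (7) to first order, and raises the first term only to second order.

## 4 The Riesz $(d-2)$-Kernel on $\mathbb S^d$, $d\ge3$

In higher dimensions, (5) reduces to one monotone equation for $C$.

**Theorem 2** ([6, Theorem 4]). *Let $d\ge3$. The system (5) has exactly one solution $(C,\boldsymbol\epsilon)$. It depends only on $d$ and $q_1,\dots,q_m$, and $C>1$. If the charges are sufficiently small, the caps $B(a_i,\epsilon_i)$ are pairwise disjoint.*

*Whenever these caps are pairwise disjoint, the unique extremal measure is $\mu_Q=C\sigma|_{\Sigma_{\boldsymbol\epsilon}}$, its support is $S_Q=\Sigma_{\boldsymbol\epsilon}$, and for each $N\ge2$ all optimal $N$-point configurations lie in $S_Q$.*

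*Proof.* The first $m$ equations in (5) say that $\epsilon_i=(q_i/(\kappa C))^{1/d}$. The last one then becomes
$$
\frac1C+\sum_{i=1}^m\sigma\Big(B\big(a_i,(q_i/(\kappa C))^{1/d}\big)\Big)=1 .
$$
The left side does not depend on the points $a_i$. It is continuous and strictly decreasing in $C>0$, exceeds $1$ at $C=1$, and tends to $0$ as $C\to\infty$. Hence there is exactly one root, and it satisfies $C>1$. At this root each cap has measure less than $1$, so $\epsilon_i<2$.

For $m\ge2$, let $\delta:=\min_{i\ne j}|a_i-a_j|$. If $q_i\le\kappa(\delta/2)^d$ for all $i$, then $\epsilon_i<\delta/2$ and the caps are disjoint. The remaining assertions follow from Propositions 2 and 3. $\square$

**Remark 2.** For $d\ge3$, (1) gives
$$
W=\frac{\omega_{d-1}}{\omega_d}\int_{-1}^1\Big(\frac{1+u}2\Big)^{d/2-1}du=4\kappa .
$$
For disjoint caps, (5) is therefore the system $CW=4q_i/\epsilon_i^d$, $C\sigma(\Sigma_{\boldsymbol\epsilon})=1$ found in [6]. The parameters are also determined by $\mu_Q$ itself: $C$ is its density, and $B_i$ is the component of $\mathbb S^d\setminus S_Q$ containing $a_i$.

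## 5 Overlapping Caps and Charge-Free Regions

Neither Proposition 3 nor the solution of (5) required disjointness. This leads to a statement about charges of any size.

**Theorem 3.** *Let $d\ge2$, let $q_1,\dots,q_m>0$ be arbitrary, and let $(C,\boldsymbol\epsilon)$ solve (5). Then $\Sigma_{\boldsymbol\epsilon}$ contains $S_Q$ and all optimal $N$-point configurations.*

*Proof.* The configurations are covered by Proposition 3. For $S_Q$ we use Frostman's theorem on the sphere [9] (see [7, Section 1.1] for the logarithmic case). It states that $\mu_Q$ exists and is unique, and that for some constant $F$ the function $h:=U^{\mu_Q}+Q$ satisfies $h\le F$ on $S_Q$ and $h\ge F$ outside a set of capacity zero. In particular, $h\ge F$ holds $\sigma$-almost everywhere.

Fix $a\in\mathbb S^d$. Integrating (3) against $\mu_Q+\sum_iq_i\delta_{a_i}$ gives
$$
F\,\sigma(B(a,r))\le\int_{B(a,r)}h\,d\sigma\le\kappa r^d\,h(a)+(1+q)\,b_r .
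$$
As $r\to0$, the function $\theta$ from the proof of Lemma 1 tends to $1$ uniformly on $B(a,r)$. Hence $\kappa r^d/\sigma(B(a,r))\to1$ and $b_r/\sigma(B(a,r))\to0$, so $h(a)\ge F$. Every point of $S_Q$ therefore minimizes $h$, and Proposition 3 applies. $\square$

**Remark 3.** For the kernels considered here, [6, Theorem 5] excludes the caps $B(a_i,\bar\gamma_i)$, where $\bar\gamma_i$ is the radius belonging to a single charge $q_i/(1+q-q_i)$. To compare the radii, note that $\psi(r):=(1-\sigma(B(a,r)))/(\kappa r^d)$ is strictly decreasing on $(0,2)$. By (5) and Lemma 1,
$$
q_i\,\psi(\epsilon_i)=1+C\sum_{j\ne i}\sigma(B_j)\le1+q-q_i=q_i\,\psi(\bar\gamma_i).
$$
Thus $\epsilon_i\ge\bar\gamma_i$. The radii agree for $d=2$, and the caps of Theorem 3 are strictly larger when $d\ge3$ and $m\ge2$. The result in [6] also covers Riesz exponents $d-2<s<d$, which we do not treat.
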